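\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dA}{\,dA}
\newcommand{\T}{\mathscr T}
\newcommand{\Str}{\mathcal S}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Maj}{\mathcal C}
\newcommand{\Dir}{\mathcal D}
\newcommand{\HL}{\mathcal M}
\newcommand{\bE}{\mathbf E}
\newcommand{\sect}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\Berslog}{\mathscr B_{\log,0}}
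\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[The Teichm\"uller space of David maps]
{A Hilbert manifold structure on the Teichm\"uller space of David maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what manifold structure is carried by the Teichm\"uller space of David-type Beltrami coefficients on the unit disk. The quotient of the exponential Orlicz heart by the exterior Schwarzian is homeomorphic to separable Hilbert space. The quotient map is a Hurewicz fibration with a global continuous section, and each fiber is a flat topological Hilbert submanifold. These results are optimal in two respects. No chart on the quotient makes the quotient map uniformly continuous on a nonempty open set, so no compatible smooth structure makes it $C^1$. If the heart is replaced by the whole exponential Orlicz space, the quotient is not first countable and there is no local section at the base point. The proofs use the matrix-valued majorants of a Teichm\"uller class, which vary continuously with the class on the heart.
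\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A measurable function \(\mu\) on the unit disk \(\D\) with \(|\mu|<1\)
defines a conformal structure, whose coordinates solve the Beltrami equation
\[
   \bar\partial f=\mu\,\partial f .
\]
Among coefficients with \(\|\mu\|_\infty<1\), identifying those whose
principal solutions agree outside \(\D\) gives the universal Teichm\"uller
space. It is a Banach manifold through the Bers embedding. It is
contractible, and the projection onto it has a global continuous section
\cite{EE,DE}. These facts allow one to pass between families of boundary
maps and families of conformal structures.

David \cite{David} solved the Beltrami equation when the distortion
\(K_\mu=(1+|\mu|)/(1-|\mu|)\) is only exponentially integrable. The classical
constructions of sections do not carry over directly. The Beurling--Ahlfors
extension of the boundary values of a David map need not be a David map; see
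\cite{Zak,KN,KO}. Extremal problems for exponential distortion are studied in
\cite{MY}, but minimizing one exponential moment does not by itself control
the others.

Matsuda \cite{Mat} recently introduced Banach coordinates for this problem.
The substitution \(\nu=2\mu/(1-|\mu|^2)\) identifies the David coefficients
on \(\D\) with the Orlicz space \(L^\Phi=L^\Phi(\D)\), where
\(\Phi(s)=e^s-s-1\). We write \(\|\cdot\|_\Phi\) for the Luxemburg norm. The
\emph{heart} \(E\subset L^\Phi\) consists of the \(\nu\) for which
\(e^{a|\nu|}\) is integrable for all \(a>0\). Let \(f_\nu\) be the principal
solution and \(\beta(\nu)\) its Schwarzian outside the disk. Write
\(\nu\sim\eta\) if \(\beta(\nu)=\beta(\eta)\), and give
\[
   \T=E/{\sim},\qquad \widehat\T=L^\Phi/{\sim}
\]
their quotient topologies. Let \(\Pi\) denote the quotient map. Each class
\(\tau\) is determined by a normalized circle homeomorphism \(h_\tau\)
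(Section~\ref{subsec:boundary}).

Matsuda proved that \(f_\nu\) depends smoothly on \(\nu\in E\), and asked
what structure this induces on \(\T\). At the infinitesimal level the answer
is as in the classical theory. The compact-open differential \(\mathcal A\)
of \(\beta\) at zero maps \(E\) onto the little logarithmic Bers space
\(\Berslog\) and has a bounded right inverse \cite[Proposition~6.1]{Mat}.
Nevertheless the trivial fiber is not a \(C^1\) submanifold, and \(\Pi\)
cannot be a \(C^1\) split submersion near zero \cite[Theorem~6.3]{Mat}. This
leaves open whether \(\T\) is a manifold of any kind. The Schwarzian cannot
serve as a chart, since the Kraus--Nehari bound makes \(\beta(E)\) relatively
compact in \(\Berslog\).

Our first result shows that \(\T\) is a manifold with a single global chart.
Put \(N_s=\{z:1-s<|z|<1\}\).

\begin{introthm}[Theorems~\ref{thm:topology} and \ref{thm:hilbert}]\label{intro:manifold}
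The space \(\T\) is homeomorphic to \(\ell^2\), and hence to \(\Berslog\).
The map \(\Pi:E\to\T\) is open. A sequence \(\tau_n\) converges to \(\tau\)
if and only if \(h_{\tau_n}\to h_\tau\) uniformly and there are
representatives \(\nu_n\in\tau_n\) with
\[
   \sup_n\|\nu_n\|_\Phi<\infty,\qquad
   \lim_{s\to0}\limsup_{n\to\infty}\|\nu_n\one_{N_s}\|_\Phi=0 .
\]
\end{introthm}

The main step is a lifting theorem. In particular, it gives a continuous
operator extending the maps \(h_\tau\), \(\tau\in\T\), to David
homeomorphisms with coefficients in the heart.

\begin{introthm}[Theorems~\ref{thm:lifting} and \ref{thm:fibers}]\label{intro:lifting}
Let \(P\) be a metric space and \(\tau:P\to\T\) a continuous map. Every
continuous lift of \(\tau\) to \(E\) over a closed subset of \(P\) extends to
a continuous lift over \(P\). Consequently \(\Pi\) is a Hurewicz fibration,
it has a global continuous section through any given point, and \(E\)
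deformation retracts along the fibers onto that section. Each fiber is
homeomorphic to \(\ell^2\) and is carried onto the linear subspace
\(\ker\mathcal A\) by a homeomorphism of \(E\).
\end{introthm}

To prove Theorem~\ref{intro:lifting}, we regard a conformal structure as a
field of positive matrices of determinant one. We replace a fiber by the set
of all matrix fields lying above one of its elements. For bounded structures,
this set is described by linear inequalities indexed by quadratic
differentials. The description is a matrix form of the theory of extremal
maps of Hamilton \cite{Ham} and Reich--Strebel \cite{RS}; for variable
dilatation bounds see \cite{FS} and the references there. It uses the
Dirichlet principle for heights of Marden--Strebel \cite{MS}. A compactness
estimate, in the spirit of Ehrling's lemma, then shows that the set of
majorants varies continuously with the class. Michael's theorem \cite{Mic}
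selects majorants continuously, and an iteration drives their determinants
down to one. Theorem~\ref{intro:manifold} follows with the help of
Toru\'nczyk's characterization of Hilbert space \cite{Tor}.

Neither the topological category nor the restriction to the heart can be
improved.

\begin{introthm}[Theorems~\ref{thm:no-smooth} and \ref{thm:full}]\label{intro:sharp}
Let \(U\subset E\) be open and nonempty, and let \(\chi\) be a topological
embedding of \(\Pi(U)\) in a metric space. Then \(\chi\circ\Pi\) is not
uniformly continuous on \(U\). In particular, no Banach manifold structure
inducing the topology of \(\T\) makes \(\Pi\) of class \(C^1\), or locally
H\"older, on a nonempty open set.

The space \(\widehat\T\) is not first countable at the base point, and
\(L^\Phi\to\widehat\T\) has no local section that is continuous there.
\end{introthm}

Theorem~\ref{intro:sharp} removes the submersion hypothesis from the
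obstruction in \cite{Mat} and extends it to every point. Its proof uses a
laminate, a standard device in homogenization. A fine zigzag shear of
distortion about \(K\) is trivial, yet its coefficient lies within
\(O(\sqrt K)\) of that of a stretch by the factor \(K\).

Our chart and section are not explicit, and we do not prove that \(\Pi\) is
locally trivial.

Section~\ref{sec:preliminaries} collects the analytic and topological tools.
Section~\ref{sec:majorants} introduces the majorants and their dual
description. Section~\ref{sec:comparison} compares nearby classes and
identifies the quotient topology. Section~\ref{sec:lifting} proves the
lifting theorem, and Section~\ref{sec:hilbert} completes the proofs of
Theorems~\ref{intro:manifold} and~\ref{intro:lifting}.
Section~\ref{sec:obstruction} proves Theorem~\ref{intro:sharp}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The heart and conformal structures}

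We abbreviate \(\|\cdot\|_\Phi\) to \(\|\cdot\|\). Integrals are over \(\D\)
unless otherwise indicated. The following facts about the heart are standard
\cite{RaoRen}. Continuous functions on \(\overline\D\) are dense, so \(E\) is
separable. A sequence that converges almost everywhere and is dominated by an
element of \(E\) converges in norm. Conversely, a norm-convergent sequence has
a subsequence of this kind. It follows that \(\|v\one_F\|\to0\) as
\(|F|\to0\), uniformly for \(v\) in a compact subset of \(E\).

Let \(\HL\) be the Hardy--Littlewood maximal operator, applied to zero
extensions. Jensen's inequality gives
\(e^{a\HL v}\le1+\HL(e^{a|v|}\one_\D)\). Since \(\HL\) is bounded on \(L^2\),
\begin{equation}\label{eq:maximal}
   \HL v\in E,\qquad \|\HL v\|\le C\|v\|\qquad(v\in E).
\end{equation}

For a real symmetric \(2\times2\) matrix \(B\), let \(|B|\) be its operator
norm and put \(B[\xi]=\xi\cdot B\xi\) for \(\xi\in\R^2=\C\). Inequalities
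between matrices are inequalities of quadratic forms. Let \(\bE\) be the
Banach space of symmetric matrix fields with \(|B|\in E\). To \(\nu\) we
attach the \emph{structure}
\begin{equation}\label{eq:structure}
   \sigma[\xi]=\sqrt{1+|\nu|^2}\,|\xi|^2-\re(\overline\nu\xi^2).
\end{equation}
It is positive definite with determinant one, and its norm
\(K_\sigma=|\sigma|\) equals \(K_\mu\). A solution \(f\) of the Beltrami
equation satisfies \(\sigma=J_f(Df^TDf)^{-1}\) wherever \(J_f>0\). Also
\(|\nu-\nu'|\le|\sigma-\sigma'|\le2|\nu-\nu'|\). Thus \eqref{eq:structure} is
a bi-Lipschitz map from \(E\) onto the first of the closed sets
\[
   \Str=\{B\in\bE:B>0,\ \det B=1\},\qquad
   \Pos=\{B\in\bE:B>0,\ \det B\ge1\}.
\]
We identify \(E\) with \(\Str\). In the same way we identify \(L^\Phi\) with
the set \(\widehat\Str\) of structures with \(K_\sigma\in L^\Phi\). Note that
two structures with \(\sigma\le\sigma'\) are equal.

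\subsection{Boundary values and compactness}\label{subsec:boundary}

For \(\sigma\in\widehat\Str\), the principal solution \(f_\sigma\) is a
homeomorphism of \(\C\) which, together with its inverse, preserves null
sets. Every homeomorphic \(W^{1,1}_{\loc}\) solution on a domain is a
conformal map composed with \(f_\sigma\); see \cite{David} and
\cite[Theorem~1.3 and Section~4]{AGRS}.

Let \(R_\sigma:f_\sigma(\D)\to\D\) be the Riemann map for which
\(w_\sigma=R_\sigma\circ f_\sigma\) fixes \(1,i,-1\). Then \(w_\sigma\) is a
homeomorphism of \(\overline\D\), and it lies in \(W^{1,1}(\D)\) because
\(|Dw_\sigma|^2=K_\sigma J_{w_\sigma}\). Put
\[
   g_\sigma=w_\sigma^{-1},\qquad h_\sigma=w_\sigma|_{\partial\D}.
\]
Since \(K_\sigma\in L^1\), we have \(g_\sigma\in W^{1,2}(\D)\) by \cite{HK}.
For Lipschitz \(u\) and measurable \(F\subset\D\), a change of variables gives
\begin{equation}\label{eq:energy}
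   \int_{w_\sigma(F)}|\nabla(u\circ g_\sigma)|^2\dA=\int_F\sigma[\nabla u]\dA .
\end{equation}
If \(\sigma\) is bounded, this holds for all \(u\in W^{1,2}(\D)\).

\begin{lemma}\label{lem:equivalence}
We have \(\sigma\sim\sigma'\) if and only if \(h_\sigma=h_{\sigma'}\).
\end{lemma}

\begin{proof}
Equal Schwarzians give \(f_\sigma=f_{\sigma'}\) off \(\D\), by the principal
normalization. Hence \(R_\sigma=R_{\sigma'}\) and \(h_\sigma=h_{\sigma'}\).
Conversely, if \(h_\sigma=h_{\sigma'}\), the maps
\(R_{\sigma'}^{-1}\circ w_\sigma\) on \(\D\) and \(f_{\sigma'}\) off \(\D\)
glue to a homeomorphism of \(\C\). It is \(W^{1,1}\) up to the circle from
both sides, so it lies in \(W^{1,1}_{\loc}(\C)\). It is therefore the
principal solution for \(\sigma\).
\end{proof}

Thus \(\rho(\sigma,\sigma')=\max_{\partial\D}|g_\sigma-g_{\sigma'}|\) defines
a metric on the set of classes.

\begin{lemma}[Compactness]\label{lem:compactness}
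Let \(\sigma_n\in\widehat\Str\) be bounded in norm. Along a subsequence,
\(w_{\sigma_n}\to w_\sigma\) and \(g_{\sigma_n}\to g_\sigma\) uniformly for
some \(\sigma\in\widehat\Str\). If \(\sigma_n\le B_n\) and \(B_n\to B\) in
\(L^1\), then \(\sigma\le B\).
\end{lemma}

\begin{proof}
After reflection in the circle, the first assertion is Tukia's theorem that
normalized David homeomorphisms with uniform constants subconverge uniformly
to a David homeomorphism \cite{Tuk}. The second is a form of Strebel's
semicontinuity theorem \cite{Str69}. To prove it, fix \(\xi\in\R^2\) and an
open set \(F\subset\D\). By \eqref{eq:energy},
\(g_{\sigma_n}\to g_\sigma\) weakly in \(W^{1,2}\). Each compact subset of
\(w_\sigma(F)\) lies in \(w_{\sigma_n}(F)\) for large \(n\). Lower
semicontinuity of the Dirichlet integral and \eqref{eq:energy} with
\(u(z)=\xi\cdot z\) give \(\int_F\sigma[\xi]\dA\le\int_FB[\xi]\dA\).
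\end{proof}

Two consequences will be used. First, the maps \(g_\sigma\) with
\(\|\sigma\|\le R\) have a common modulus of continuity \(\omega_R\). Second,
if a norm-bounded sequence \(\sigma_n\) converges to
\(\sigma\in\widehat\Str\) in \(L^1\), then \(\rho(\sigma_n,\sigma)\to0\). In
particular, all classes are closed.

\subsection{Selections and Hilbert space topology}

A set-valued map \(F\) on a metric space is \emph{lower semicontinuous} if,
whenever \(p_n\to p\), every point of \(F(p)\) is a limit of points of
\(F(p_n)\). Let \(Q\) be the Hilbert cube.

\begin{theorem}[Michael \cite{Mic}]\label{thm:michael}
Let \(F\) be a lower semicontinuous map from a metric space to the nonempty
convex subsets of a Banach space. Then \(p\mapsto\overline{F(p)}\) has a
continuous selection. Any continuous selection over a closed subset extends.
\end{theorem}

\begin{theorem}[Toru\'nczyk \cite{Tor}]\label{thm:torunczyk}
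A separable, completely metrizable absolute retract \(Y\) is homeomorphic to
\(\ell^2\) if it has the following property. For every open cover
\(\mathcal U\) of \(Y\) and every continuous \(\varphi:\N\times Q\to Y\),
there is a continuous \(\varphi'\) that is \(\mathcal U\)-close to
\(\varphi\) and for which the sets \(\varphi'(\{n\}\times Q)\) form a
discrete family.
\end{theorem}

A closed set \(Z\subset Y\) is a \emph{Z-set} if every map \(Q\to Y\) is a
uniform limit of maps missing \(Z\). We also use two theorems from
\cite{BP}. By Kadec's theorem, all separable infinite-dimensional Banach
spaces are homeomorphic to \(\ell^2\). By Anderson's theorem, a homeomorphism
between Z-sets of \(\ell^2\) extends to a homeomorphism of \(\ell^2\).

\section{Matrix majorants of a class}\label{sec:majorants}

\subsection{Majorants and their defect}

For \(\tau\in\T\), viewed as a subset of \(\Str\), define
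\[
   \Maj(\tau)=\{B\in\bE:\ \sigma\le B\text{ for some }\sigma\in\tau\}
   \subset\Pos .
\]
Then \(\Maj(\tau)\cap\Str=\tau\). We write \(\Maj(\sigma)\) for
\(\Maj(\Pi\sigma)\). The \emph{defect} of \(B\in\Pos\) is
\[
   \Delta(B)=\bigl\|(1-1/\det B)\,|B|\bigr\| .
\]
It vanishes exactly on \(\Str\).

\begin{lemma}\label{lem:majorants}
\begin{enumerate}
\item[(a)] If \(B_n\in\Maj(\tau_n)\), \(B_n\to B\) in \(\bE\), and
\(\rho(\tau_n,\tau)\to0\), then \(B\in\Maj(\tau)\). In particular,
\(\Maj(\tau)\) is closed.
\item[(b)] The function \(\Delta\) is continuous on \(\Pos\). If
\(\sigma\in\Str\) and \(\sigma\le B\in\bE\), then
\(\|B-\sigma\|\le\Delta(B)\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:compactness} to structures
\(\sigma_n\in\tau_n\) with \(\sigma_n\le B_n\). The limit satisfies
\(\sigma\le B\), so it lies in \(\Str\), and it belongs to \(\tau\). In (b),
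continuity follows from dominated convergence along subsequences. The
eigenvalues of \(B^{-1/2}\sigma B^{-1/2}\) are at most one and have product
\(1/\det B\). Hence \(B/\det B\le\sigma\le B\).
\end{proof}

\subsection{A dual criterion for bounded structures}

Let \(\mathcal W\) be the space of real functions in
\(C(\overline\D)\cap W^{1,2}(\D)\). For a sequence \(u=(u_n)\) in
\(\mathcal W\), put
\[
   \Dir_\sigma(u)=\inf\Bigl\{\int\sup_n|\nabla V_n|^2\dA:\
     V_n\in\mathcal W,\ V_n\circ h_\sigma=u_n\text{ on }\partial\D\Bigr\}.
\]
This depends only on the class of \(\sigma\) and the boundary values of
\(u\). Its square root is even and subadditive in \(u\). For bounded
\(\sigma\), the choice \(V_n=u_n\circ g_\sigma\) gives
\begin{equation}\label{eq:D-upper}
   \Dir_\sigma(u)\le\int\sup_n\sigma[\nabla u_n]\dA .
\end{equation}
A \emph{test pair} \((u,X)\) consists of such a sequence and a vector field
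\(X\in L^2(\D)\) with \(\nabla u_n=c_nX\) almost everywhere, for real
functions \(|c_n|\le1\). For a test pair, the right side of
\eqref{eq:D-upper} is at most \(\int\sigma[X]\dA\), which is linear in
\(\sigma\).

\begin{proposition}[Duality]\label{prop:duality}
Let \(\sigma_0\in\Str\) and \(A\in\Pos\) be bounded. Then
\(A\in\Maj(\sigma_0)\) if and only if
\begin{equation}\label{eq:dual}
   \Dir_{\sigma_0}(u)\le\int A[X]\dA\qquad\text{for every test pair }(u,X).
\end{equation}
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:D-upper}. Assume \eqref{eq:dual}. Since
\(A\) is bounded below and \(\Maj(\sigma_0)\) is closed, there is a least
\(t\ge1\) with \(tA\in\Maj(\sigma_0)\). Suppose that \(t>1\). Choose
\(\sigma\sim\sigma_0\) with \(\sigma\le tA\), and write \(w=w_\sigma\). This
map is quasiconformal. The push-forward
\[
   w_*A=(Dw\,A\,Dw^T/J_w)\circ w^{-1}
\]
preserves order and determinants, and \(w_*\sigma=I\). Hence \(B=w_*(tA)\) is
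bounded, \(B\ge I\), and \(\det B\ge t^2\). Write
\(B[\xi]=b|\xi|^2+\re(\overline\gamma\xi^2)\). Then \(b\ge t\).

We first build a test pair from a polynomial \(\psi\ne0\). Let
\(d_\psi(p,q)\) be the infimum of \(\int|\re(\sqrt\psi\,d\zeta)|\) over paths
from \(p\) to \(q\) in \(\C\). Take a dense sequence \((\zeta_n)\) in
\(\partial\D\), and set \(U_n=d_\psi(\zeta_n,\cdot)\). Each \(U_n\) is
Lipschitz on \(\overline\D\). Away from the zeros of \(\psi\), it is locally a
\(1\)-Lipschitz function of \(\re\int\sqrt\psi\,d\zeta\). So, for a
measurable branch \(Y=\overline{\sqrt\psi}\), the functions
\(u_n=U_n\circ w\) and the field \(X=Dw^T(Y\circ w)\) form a test pair.

We claim that \(\Dir_{\sigma_0}(u)\ge\int|\psi|\dA\). Up to a null set,
\(\D\) is a countable union of strips foliated by horizontal cross-cuts of
\(\psi\,d\zeta^2\). If such a cross-cut \(\alpha\) has endpoints \(p,q\), then
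\(d_\psi(p,q)=\int_\alpha|\psi|^{1/2}|d\zeta|\), because each regular vertical
trajectory crossing \(\alpha\) separates \(p\) from \(q\). For these facts see
\cite[\S\S14, 19, 24]{Str}. Let \(V_n\in\mathcal W\) agree with \(U_n\) on
\(\partial\D\), and let \(G=\sup_n|\nabla V_n|\). For almost every
\(\alpha\),
\[
   \int_\alpha G\,|d\zeta|\ge\sup_n|U_n(p)-U_n(q)|
     =d_\psi(p,q)=\int_\alpha|\psi|^{1/2}|d\zeta| .
\]
Integration across the strips gives
\(\int G|\psi|^{1/2}\dA\ge\int|\psi|\dA\). The claim follows from the
Cauchy--Schwarz inequality.

Now \eqref{eq:dual} gives
\[
   t\int|\psi|\dA\le\int B[Y]\dA=\int b|\psi|\dA+\re\int\gamma\psi\dA .
\]
Replace \(\psi\) by \(-\psi\) and use the density of polynomials. We obtain
\(\re\int\gamma\psi\dA\le\int(b-t)|\psi|\dA\) for every integrable
holomorphic \(\psi\) on \(\D\). By the Hahn--Banach theorem, there is
\(\gamma_0\) with \(|\gamma_0|\le b-t\) such that \(\kappa=\gamma-\gamma_0\)
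annihilates all these \(\psi\).

By Teichm\"uller's lemma on infinitesimally trivial differentials \cite{GL},
for small \(s>0\) there are quasiconformal maps \(\phi_s\) of \(\D\) that fix
\(\partial\D\) pointwise and have Beltrami coefficients
\(-s\kappa/2+O(s^2)\) in \(L^\infty\). Let \(\sigma_s\) be the structure of
\(\phi_s\). We have \(\re(\overline\kappa\xi^2)\le B[\xi]-t|\xi|^2\), so
\eqref{eq:structure} and \(I\le B\) give
\[
   \sigma_s\le\bigl(1-st+O(s^2)\bigr)I+sB
           \le\bigl(1-s(t-1)+O(s^2)\bigr)B .
\]
For small \(s\), the structure of \(\phi_s\circ w\) is therefore at most
\(t'A\) with \(1<t'<t\). It is equivalent to \(\sigma_0\), contrary to the
choice of \(t\).
\end{proof}

\section{Comparison of nearby classes}\label{sec:comparison}

\subsection{Bounded structures}

For \(0<\varepsilon\le1\) and \(0<s\le1/2\), define
\begin{equation}\label{eq:W}
   W_{\varepsilon,s}(\sigma,\sigma')=\varepsilon+\frac{C_0}{\varepsilon}\,
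     \HL\bigl((K_\sigma+K_{\sigma'})\one_{N_s}\bigr),
\end{equation}
where \(C_0\) is the universal constant produced in the next proof. The
weight is linear in the distortion and involves its values only in the collar
\(N_s\).

\begin{lemma}\label{lem:comparison}
Given \(R,\varepsilon,s\), there is \(\eta>0\) with the following property.
If \(\sigma,\sigma'\) are bounded structures with
\(\|\sigma\|,\|\sigma'\|\le R\) and \(\rho(\sigma,\sigma')<\eta\), then every
test pair satisfies
\[
   \Dir_\sigma(u)\le(1+\varepsilon)\Dir_{\sigma'}(u)
      +\int W_{\varepsilon,s}(\sigma,\sigma')\,|X|^2\dA .
\]
\end{lemma}

\begin{proof}
Choose finitely many disks of radius \(s\) centered on \(\partial\D\), with
bounded overlap. Choose smooth functions \(0\le\chi_i\le1\) supported in them
so that \(|\nabla\chi_i|\le C/s\) and \(\sum\chi_i=1\) on \(\partial\D\). Let
\(D_i\subset N_s\) be the intersection of the \(i\)-th disk with \(\D\).
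Denote the means of \(u_n\) over \(D_i\) and \(\D\) by \(u_{n,i}\) and
\(\overline u_n\). On \(\partial\D\) we have \(u_n=p_n+r_n\), where
\[
   p_n=\overline u_n+\sum_i(u_{n,i}-\overline u_n)\chi_i,\qquad
   r_n=\sum_i(u_n-u_{n,i})\chi_i .
\]

We first estimate \(r=(r_n)\). On the convex set \(D_i\),
\[
   |u_n(z)-u_{n,i}|\le C\int_{D_i}\frac{|X(y)|}{|z-y|}\dA(y)
\]
by \cite[Lemma~7.16]{GT}. The Cauchy--Schwarz inequality gives
\[
   \sup_n|\nabla r_n(z)|^2\le C\sum_i\one_{D_i}(z)
     \Bigl(|X(z)|^2+\frac1s\int_{D_i}\frac{|X(y)|^2}{|z-y|}\dA(y)\Bigr).
\]
For \(y\in D_i\), summation over dyadic annuli shows that
\[
   \frac1s\int_{D_i}\frac{K_\sigma(z)}{|z-y|}\dA(z)
      \le C\,\HL(K_\sigma\one_{N_s})(y).
\]
By \eqref{eq:D-upper} and Fubini's theorem,
\begin{equation}\label{eq:remainder}
   \Dir_\sigma(r)\le C\int\HL(K_\sigma\one_{N_s})\,|X|^2\dA ,
\end{equation}
with a universal \(C\). The same holds for \(\sigma'\).

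Next we treat \(p=(p_n)\). Put
\(G_i=\chi_i\circ g_\sigma-\chi_i\circ g_{\sigma'}\). For
\(0<\delta\le1/2\), let \(Z_i\) be \(G_i\) times the radial cutoff that equals
one on \(\partial\D\), vanishes off \(N_\delta\), and has slope \(1/\delta\).
The Poincar\'e inequality along radii gives
\[
   \int|\nabla Z_i|^2\dA\le C\int_{N_\delta}|\nabla G_i|^2\dA
      +\frac C\delta\max_{\partial\D}|G_i|^2 .
\]
Both \(g_\sigma\) and \(g_{\sigma'}\) map \(N_\delta\) into the set
\(F_\delta=\{1-|z|\le\omega_R(\delta)\}\). By \eqref{eq:energy},
\[
   \int|\nabla Z_i|^2\dA\le C_s\int_{F_\delta}(K_\sigma+K_{\sigma'})\dA
      +C_s\,\frac{\rho(\sigma,\sigma')^2}{\delta}.
\]
The norm bound \(R\) makes the distortions uniformly integrable. Choosing
first \(\delta\) and then \(\eta\), we can thus make all
\(\|\nabla Z_i\|_2\) as small as we like.

If \((V_n)\) is admissible for \(\Dir_{\sigma'}(p)\), then
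\(V_n+\sum_i(u_{n,i}-\overline u_n)Z_i\) is admissible for
\(\Dir_\sigma(p)\). Also \(|u_{n,i}-\overline u_n|\le C_s\|X\|_2\) by the
Poincar\'e inequality. For a suitable \(\eta=\eta(R,\varepsilon,s)\), we
therefore have
\[
   \Dir_\sigma(p)^{1/2}\le\Dir_{\sigma'}(p)^{1/2}+\tfrac\varepsilon3\|X\|_2 .
\]
Subadditivity now gives
\[
   \Dir_\sigma(u)^{1/2}\le\Dir_{\sigma'}(u)^{1/2}
    +\Dir_\sigma(r)^{1/2}+\Dir_{\sigma'}(r)^{1/2}+\tfrac\varepsilon3\|X\|_2 .
\]
Square this using \((x+y)^2\le(1+\varepsilon)x^2+2y^2/\varepsilon\), and
insert \eqref{eq:remainder}.
\end{proof}

\subsection{Passage to the heart}

\begin{proposition}\label{prop:comparison}
Each \(\Maj(\tau)\) is convex. Moreover, let \(\eta=\eta(R,\varepsilon,s)\) be
as in Lemma~\ref{lem:comparison}. If \(\sigma,\sigma'\in\Str\) satisfy
\(\|\sigma\|,\|\sigma'\|\le R\) and \(\rho(\sigma,\sigma')<\eta\), then
\begin{equation}\label{eq:inclusion}
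   (1+\varepsilon)\,\Maj(\sigma')+W_{\varepsilon,s}(\sigma,\sigma')\,I
      \subset\Maj(\sigma).
\end{equation}
\end{proposition}

\begin{proof}
For \(\sigma\in\Str\), let \(\sigma_m\) equal \(\sigma\) where
\(K_\sigma\le m\) and \(I\) elsewhere. Then \(K_{\sigma_m}\le K_\sigma\) and
\(\sigma_m\to\sigma\) in \(\bE\).

Let \(\sigma''\in\Str\) be equivalent to \(\sigma'\). We claim that, for
large \(m\), there are bounded \(B_m\in\Pos\) such that
\begin{equation}\label{eq:recovery}
   B_m\to\sigma''\ \text{in }\bE,\qquad
   \Dir_{\sigma'_m}(u)\le\int B_m[X]\dA\quad\text{for all test pairs}.
\end{equation}
Given \(\varepsilon'>0\), choose \(s'\) with
\(\|(K_{\sigma'}+K_{\sigma''})\one_{N_{s'}}\|\le(\varepsilon')^2\). By
\eqref{eq:maximal}, the bounded function
\(W'_m=W_{\varepsilon',s'}(\sigma'_m,\sigma''_m)\) has norm at most
\(C\varepsilon'\). Since \(\rho(\sigma'_m,\sigma''_m)\to0\),
Lemma~\ref{lem:comparison} and \eqref{eq:D-upper} give the inequality in
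\eqref{eq:recovery} for \(B_m=(1+\varepsilon')\sigma''_m+W'_mI\) and large
\(m\). Letting \(\varepsilon'\) tend to zero slowly with \(m\) proves the
claim.

Apply the claim to two structures equivalent to \(\sigma'\). A convex
combination of the two fields \(B_m\) lies in \(\Pos\) and satisfies the same
inequality. By Proposition~\ref{prop:duality}, it belongs to
\(\Maj(\sigma'_m)\). By Lemma~\ref{lem:majorants}(a), the corresponding
combination of the two structures belongs to \(\Maj(\sigma')\). Since
\(\Maj(\sigma')\) is stable under adding nonnegative fields in \(\bE\), it is
convex.

For \eqref{eq:inclusion}, note that \(\rho(\sigma_m,\sigma'_m)<\eta\) for
large \(m\). Lemma~\ref{lem:comparison}, \eqref{eq:recovery}, and
Proposition~\ref{prop:duality} give
\[
   (1+\varepsilon)B_m+W_{\varepsilon,s}(\sigma_m,\sigma'_m)I\in\Maj(\sigma_m).
\]
We may replace the weight by the larger weight
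\(W=W_{\varepsilon,s}(\sigma,\sigma')\in E\). Letting \(m\to\infty\) gives
\((1+\varepsilon)\sigma''+WI\in\Maj(\sigma)\). Every element of
\(\Maj(\sigma')\) lies above some such \(\sigma''\).
\end{proof}

\subsection{The quotient topology}

\begin{theorem}\label{thm:topology}
The space \(\T\) is metrizable and \(\Pi\) is open. For
\(\tau_n,\tau\in\T\), the following are equivalent.
\begin{enumerate}
\item[(a)] \(\tau_n\to\tau\).
\item[(b)] Every \(\sigma\in\tau\) is a limit of structures
\(\sigma_n\in\tau_n\).
\item[(c)] \(\rho(\tau_n,\tau)\to0\), and there are \(\sigma_n\in\tau_n\),
bounded in norm, with
\(\lim_{s\to0}\limsup_n\|\sigma_n\one_{N_s}\|=0\).
\end{enumerate}
In this case there are \(\varepsilon_n\to0\) and \(W_n\to0\) in \(E\) such
that, for large \(n\),
\begin{equation}\label{eq:two-sided}
\begin{aligned}
   (1+\varepsilon_n)\Maj(\tau)+W_nI&\subset\Maj(\tau_n),\\
   (1+\varepsilon_n)\Maj(\tau_n)+W_nI&\subset\Maj(\tau).
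\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Assume (c) and fix \(\sigma\in\tau\). Given \(\varepsilon\), choose \(s\) so
that \(\|(K_{\sigma_n}+K_\sigma)\one_{N_s}\|\le\varepsilon^2\) for large
\(n\). Then \(\|W_{\varepsilon,s}(\sigma_n,\sigma)\|\le C\varepsilon\), and
\eqref{eq:inclusion} holds in both directions for large \(n\). A diagonal
choice gives \eqref{eq:two-sided}.

We also note the following consequence of Lemma~\ref{lem:majorants}(b). If
\(B_n\in\Maj(\tau_n)\) and \(B_n\to\sigma\in\Str\), then any
\(\sigma_n\in\tau_n\) with \(\sigma_n\le B_n\) converge to \(\sigma\), since
\(\Delta(B_n)\to0\). Together with \eqref{eq:two-sided}, this shows that (c)
implies (b). Clearly (b) implies (a). The convergence of any one sequence of
representatives to a point of \(\tau\) implies (c).

For \(\sigma\in\Str\), put \(d_\sigma(\tau)=\dist(\sigma,\Maj(\tau))\). By
\eqref{eq:two-sided}, condition (c) implies
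\(d_\sigma(\tau_n)\to d_\sigma(\tau)\). Hence \(d_\sigma\circ\Pi\) is
continuous on \(\Str\), and so \(d_\sigma\) is continuous on \(\T\). If (a)
holds and \(\sigma\in\tau\), then \(d_\sigma(\tau_n)\to0\), which gives (b)
by the preceding paragraph.

Finally, take a dense sequence \((\sigma^j)\) in \(\Str\) and set
\[
   d(\tau,\tau')=\sum_j2^{-j}
      \min\{1,|d_{\sigma^j}(\tau)-d_{\sigma^j}(\tau')|\}.
\]
The function \(d_\sigma(\tau)\) is \(1\)-Lipschitz in \(\sigma\) and vanishes
exactly when \(\sigma\in\tau\). So \(d\) is a metric, and its balls are open
in \(\T\). If \(d(\tau_n,\tau)\to0\), then \(d_\sigma(\tau_n)\to0\) for
\(\sigma\in\tau\), and (b) holds. Thus \(d\) induces the quotient topology.
The implication from (a) to (b) now says that \(\Pi\) is open.
\end{proof}

\section{Continuous lifting}\label{sec:lifting}

By Proposition~\ref{prop:comparison} and \eqref{eq:two-sided}, the map
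\(\tau\mapsto\Maj(\tau)\) satisfies the hypotheses of Michael's theorem. The
selections it provides have positive defect in general. The next lemma
reduces the defect while keeping continuity.

\begin{lemma}[Reduction of the defect]\label{lem:reduction}
Let \(P\) be a metric space. Let \(\tau:P\to\T\), \(A:P\to\bE\), and
\(\varepsilon:P\to(0,1]\) be continuous, with \(A(p)\in\Maj(\tau(p))\). Then
there is a continuous \(B:P\to\bE\) with \(B(p)\in\Maj(\tau(p))\) and
\begin{equation}\label{eq:reduction}
   \Delta(B(p))<\varepsilon(p),\qquad
   \|B(p)-A(p)\|<\Delta(A(p))+\varepsilon(p).
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix \(S\), let \(S_+\) be the positive part of its larger
eigenvalue. This scalar function of \(S\) is convex, monotone, and
\(1\)-Lipschitz. For \(A\in\Pos\) and \(\eta>0\), let \(\Gamma(A,\eta)\) be
the set of \(B\in\Pos\) such that \(\|(B-A)_+\|\le\eta\) and
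\(\int\tr(B-\sigma)\dA\le\eta\) for some \(\sigma\in\Str\) with
\(\sigma\le B\).

Suppose that \(A_n\to A\) in \(\Pos\), \(\eta_n\to0\), and
\(B_n\in\Gamma(A_n,\eta_n)\), with corresponding structures \(\sigma_n\). Put
\(v_n=(B_n-A_n)_+\). Then \(\sigma_n\le B_n\le A_n+v_nI\), so
\[
   \|B_n-A_n\|\le\|v_n\|+\Delta(A_n+v_nI)\longrightarrow\Delta(A).
\]
Every subsequence has a further subsequence along which \(|B_n|\) is
dominated by an element of \(E\) and \(B_n-\sigma_n\to0\) almost everywhere.
Along it \(\det B_n\to1\) almost everywhere. Hence \(\Delta(B_n)\to0\).

It follows that each point of \(P\) has a neighborhood \(O\) and a number
\(\eta_O>0\) such that, for \(p\in O\), every element of
\(\Gamma(A(p),\eta_O)\) satisfies \eqref{eq:reduction}. Averaging the
\(\eta_O\) with a partition of unity gives a continuous \(\eta:P\to(0,\infty)\)
for which every element of \(\Gamma(A(p),\eta(p))\) satisfies
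\eqref{eq:reduction}.

Set \(\lambda(p)=1+\eta(p)^{-1}\int\tr A(p)\dA\), and consider the convex
functionals
\[
   J_p(B)=\int\tr B\dA+\lambda(p)\,\|(B-A(p))_+\|,\qquad
   m(p)=\inf_{\Maj(\tau(p))}J_p .
\]
We show that \(m\) is continuous. Let \(p_n\to p\). The first inclusion in
\eqref{eq:two-sided} gives \(\limsup m(p_n)\le m(p)\). Choose
\(B_n\in\Maj(\tau(p_n))\) with \(J_{p_n}(B_n)\le m(p_n)+1/n\). These are
bounded in \(\bE\), since \(|B_n|\le|A(p_n)|+(B_n-A(p_n))_+\). The second
inclusion gives \(B'_n\in\Maj(\tau(p))\) with \(\|B'_n-B_n\|\to0\). Then
\(J_p(B'_n)-J_{p_n}(B_n)\to0\), and so \(m(p)\le\liminf m(p_n)\).

The sets
\[
   F(p)=\{B\in\Maj(\tau(p)):J_p(B)<m(p)+\eta(p)\}
\]
are nonempty and convex. They are lower semicontinuous in \(p\), by
\eqref{eq:two-sided} and the continuity of \(m\). Let \(B(p)\) be a
continuous selection of their closures. Then
\[
   J_p(B(p))\le m(p)+\eta(p)\le J_p(A(p))+\eta(p)=\lambda(p)\eta(p),
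\]
so \(\|(B(p)-A(p))_+\|\le\eta(p)\). If \(\sigma\in\tau(p)\) and
\(\sigma\le B(p)\), monotonicity gives
\[
   \int\tr(B(p)-\sigma)\dA\le J_p(B(p))-J_p(\sigma)\le\eta(p).
\]
Thus \(B(p)\in\Gamma(A(p),\eta(p))\).
\end{proof}

\begin{theorem}\label{thm:lifting}
Let \(P\) be a metric space, \(P_0\subset P\) closed, and \(\tau:P\to\T\)
continuous. Every continuous lift \(P_0\to E\) of \(\tau|_{P_0}\) extends to
a continuous lift of \(\tau\). In particular, there is a continuous map
\begin{equation}\label{eq:retraction}
   r:\T\times E\to E,\qquad \Pi(r(\tau,\nu))=\tau,\qquad r(\Pi\nu,\nu)=\nu .
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:michael}, the given lift extends to a continuous
selection \(A_0(p)\in\Maj(\tau(p))\). On \(P\setminus P_0\), put
\(\varepsilon(p)=\min\{1,\dist(p,P_0)\}\), with \(\varepsilon=1\) if \(P_0\)
is empty. On this set, obtain \(A_k\) from \(A_{k-1}\) by
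Lemma~\ref{lem:reduction} with tolerance \(2^{-k}\varepsilon\). Then
\[
   \Delta(A_k)<2^{-k}\varepsilon,\qquad
   \|A_k-A_{k-1}\|<\Delta(A_{k-1})+2^{-k}\varepsilon .
\]
So \(A_k\) converges uniformly to a continuous map \(\sigma\). By
Lemma~\ref{lem:majorants}, \(\sigma(p)\in\Maj(\tau(p))\) and
\(\Delta(\sigma(p))=0\). Hence \(\sigma(p)\in\tau(p)\). Moreover
\[
   \|\sigma(p)-A_0(p)\|\le\Delta(A_0(p))+2\varepsilon(p).
\]
The right side tends to zero as \(p\) approaches a point of \(P_0\), because
\(A_0(P_0)\subset\Str\). Setting \(\sigma=A_0\) on \(P_0\) therefore gives a
continuous lift.

For \eqref{eq:retraction}, take \(P=\T\times E\) and let \(P_0\) be the
closed set of pairs \((\Pi\nu,\nu)\).
\end{proof}

The map \(\sect=r(\cdot,\nu_0)\) is a global section through \(\nu_0\). A
homotopy \(H_t\) in \(\T\) with initial lift \(\widetilde H_0\) lifts to
\(r(H_t,\widetilde H_0)\), so \(\Pi\) is a Hurewicz fibration. The formula
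\[
   (\nu,t)\longmapsto r\bigl(\Pi\nu,(1-t)\nu+t\,\sect(\Pi\nu)\bigr)
\]
is a deformation retraction onto the section along the fibers. The space
\(\T\) is homeomorphic to the retract \(\sect(\T)\) of \(E\). Each fiber
\(\tau\) is a retract of \(E\) by \(r(\tau,\cdot)\). All these spaces are
therefore separable, completely metrizable absolute retracts. We fix a
section \(\sect\) from now on.

\section{The quotient and the fibers as Hilbert manifolds}\label{sec:hilbert}

\subsection{A modulus near a boundary point}

Use the conformal coordinate
\[
   x+iy=\log\Bigl(i\,\frac{1-z}{1+z}\Bigr),\qquad 0<y<\pi .
\]
Writing a structure in this coordinate rotates the frame at each point, so it
does not affect pointwise norms. For \(L\ge2\), put
\[
   R_L=\{-L<x<1-L\},\qquad R_L^*=\{-1-L<x<2-L\}.
\]
As subsets of \(\D\), both have area comparable to \(e^{-2L}\). Hence
\(L\|\one_{R_L}\|\le C_1\) for a constant \(C_1\ge1\). For \(a\ge0\), let
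\(T_{L,a}\sigma\) equal \(\sigma\) off \(R_L\) and
\[
   T_{L,a}\sigma=\diag(1/K,K),\qquad K=1+aL,\qquad\text{on }R_L .
\]
This is continuous in \((a,\sigma)\), and
\begin{equation}\label{eq:bump}
   K_{T_{L,a}\sigma}\le K_\sigma+aL\one_{R_L},\qquad
   \|T_{L,a}\sigma-\sigma\|\le C_1a+\|\sigma\one_{R_L}\| .
\end{equation}

Fix a smooth function \(\chi\) supported in \((-1,2)\) and equal to one on
\([0,1]\). Put \(u_L=\chi(x+L)\,y/\pi\), and define the class invariant
\[
   m_L(\tau)=\frac1L\inf\Bigl\{\int|\nabla V|^2\dA:\
      V\in\mathcal W,\ V\circ h_\tau=u_L\text{ on }\partial\D\Bigr\}.
\]

\begin{lemma}\label{lem:modulus}
For \(\sigma\in\widehat\Str\),
\begin{equation}\label{eq:modulus}
   m_L(\Pi\sigma)\le C\|\sigma\one_{R^*_L}\|,\qquad
   m_L(\Pi T_{L,a}\sigma)\ge a/\pi .
\end{equation}
As \(L\to\infty\), \(m_L\to0\) uniformly on compact subsets of \(\T\).
\end{lemma}

\begin{proof}
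Take \(V=u_L\circ g_\sigma\). By \eqref{eq:energy} and Jensen's inequality,
\[
   Lm_L(\Pi\sigma)\le\frac{C}{|R_L^*|}\int_{R^*_L}K_\sigma\dA
     \le C\,\Phi^{-1}(1/|R_L^*|)\,\|\sigma\one_{R^*_L}\| .
\]
This proves the first bound. For the second, let \(w\) be the map associated
with \(T_{L,a}\sigma\), and let \(V\) be admissible. Since \(w\) is
quasiconformal on \(R_L\), the function \(v=V\circ w\) lies in
\(W^{1,2}(R_L)\). It is continuous on the closure and equals \(0\) on \(y=0\)
and \(1\) on \(y=\pi\). Hence
\[
   \int|\nabla V|^2\dA\ge K\int_{R_L}|\partial_yv|^2\,dx\,dy\ge K/\pi .
\]
The last assertion follows by applying the first bound to the image of a
compact set under \(\sect\).
\end{proof}

\subsection{The quotient}

\begin{theorem}\label{thm:hilbert}
The space \(\T\) is homeomorphic to \(\ell^2\) and to \(\Berslog\).
\end{theorem}

\begin{proof}
The Banach space \(\Berslog\) is infinite-dimensional, and it is separable as
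a quotient of \(E\). By Kadec's theorem, it suffices to verify the property in
Theorem~\ref{thm:torunczyk} for \(\T\).

Let \(\mathcal U\) and \(\varphi\) be given. For \(\sigma\in\Str\), let
\(\delta(\sigma)\) be the supremum of the radii at most one for which the
ball about \(\sigma\) projects into a member of \(\mathcal U\). This function
is positive and \(1\)-Lipschitz. Put \(a(\tau)=\delta(\sect(\tau))/(4C_1)\).
We define
\[
   \varphi'(n,q)=\Pi\bigl(T_{L_n,a(\tau)}\sect(\tau)\bigr),\qquad
   \tau=\varphi(n,q),
\]
with numbers \(L_n\ge n+1\) chosen inductively as follows.

Let \(\mathcal K_n=\sect(\varphi(\{n\}\times Q))\), and let \(a_n>0\) be the
minimum of \(a\) on \(\varphi(\{n\}\times Q)\). Choose \(s_n\) with
\(\|\sigma\one_{N_{s_n}}\|\le1/n\) on the compact set \(\mathcal K_n\). By
\eqref{eq:bump}, there is a common bound \(M_n\) for the norms of \(\sigma\)
and \(T_{L,a}\sigma\) with \(\sigma\in\mathcal K_n\), \(a\le1\), and
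\(L\ge2\). Let \(\eta_n=\eta(M_n,1,s_n)\) be as in
Proposition~\ref{prop:comparison}. As \(L\to\infty\), we have
\(T_{L,a}\sigma-\sigma\to0\) in \(L^1\), uniformly for
\(\sigma\in\mathcal K_n\) and \(a\le1\). By Lemma~\ref{lem:compactness},
\(\rho(T_{L,a}\sigma,\sigma)\to0\) uniformly as well. So we can take \(L_n\)
so large that:
\begin{enumerate}
\item[(i)] \(\|\sigma\one_{R_{L_n}}\|\le C_1a_n\) for
\(\sigma\in\mathcal K_n\);
\item[(ii)] \(\rho(T_{L_n,a}\sigma,\sigma)<\min\{\eta_n,1/n\}\) for
\(\sigma\in\mathcal K_n\) and \(a\le1\);
\item[(iii)] \(m_{L_n}<a_n/\pi\) on \(\varphi'(\{j\}\times Q)\) for all
\(j<n\).
\end{enumerate}
By (i) and \eqref{eq:bump}, \(\varphi'\) is \(\mathcal U\)-close to
\(\varphi\). By (iii) and \eqref{eq:modulus}, the compact sets
\(\varphi'(\{n\}\times Q)\) are pairwise disjoint.

It remains to exclude a convergent sequence
\(\tau'_k=\varphi'(n_k,q_k)\to\tau_\infty\) with \(n_k\to\infty\). Put
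\(\tau_k=\varphi(n_k,q_k)\). Lemma~\ref{lem:modulus} gives
\[
   a(\tau_k)\le\pi\,m_{L_{n_k}}(\tau'_k)\longrightarrow0 .
\]
By (ii), we may apply \eqref{eq:inclusion} with \(\varepsilon=1\) to
\(\sect(\tau_k)\) and its modification. We obtain
\[
   B_k=2\,\sect(\tau'_k)+W_kI\in\Maj(\tau_k),\qquad
   \|W_k-1\|\le C\bigl(1/n_k+a(\tau_k)\bigr),
\]
where the bound follows from \eqref{eq:W}, \eqref{eq:maximal}, and
\eqref{eq:bump}. Thus \(B_k\) converges in \(\bE\). Representatives of
\(\tau_k\) lying below \(B_k\) therefore satisfy the norm conditions in
Theorem~\ref{thm:topology}(c). Also \(\rho(\tau_k,\tau_\infty)\to0\) by (ii).
Hence \(\tau_k\to\tau_\infty\), and \(a(\tau_k)\to a(\tau_\infty)>0\). This is
a contradiction.
\end{proof}

\subsection{The fibers}

\begin{theorem}\label{thm:fibers}
Each fiber \(\tau\subset E\) is homeomorphic to \(\ell^2\), and there is a
homeomorphism of \(E\) that maps \(\tau\) onto \(\ker\mathcal A\).
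\end{theorem}

\begin{proof}
In this proof we write structures in the orthonormal polar frame, with the
radial direction first. Put
\(\kappa_j(r)=\operatorname{sgn}\sin(j\log r)\) and
\(\theta_j(r)=\int_1^r\kappa_j(t)\,dt/t\), so that \(|\theta_j|\le\pi/j\). For
\(0\le a\le1\), the twist
\(\phi_{j,a}(re^{i\theta})=re^{i(\theta+a\theta_j(r))}\) is bi-Lipschitz,
preserves area, and fixes \(\partial\D\). The structure of
\(w_\sigma\circ\phi_{j,a}\) is
\[
   S_{j,a}\sigma=G\,(\sigma\circ\phi_{j,a})\,G^T,\qquad
   G=\begin{pmatrix}1&0\\-a\kappa_j&1\end{pmatrix},
\]
and it is equivalent to \(\sigma\). Continuous functions are dense in the
heart and the twists preserve area. Hence \(S_{j,a}\sigma\) is continuous in
\((a,\sigma)\). For the same reason,
\(\|S_{j,a}\sigma-G\sigma G^T\|\to0\) as \(j\to\infty\), uniformly for
\(a\le1\) and \(\sigma\) in a compact set. Also
\(|G\sigma G^T-\sigma|\le3a|\sigma|\). Define
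\[
   c_j(\sigma)=-\int\kappa_j\sigma_{12}\dA\Big/\int\sigma_{11}\dA .
\]
Since \(\kappa_j\to0\) weak-\(*\), we have \(c_j\to0\) uniformly on compact
subsets of \(\Str\). A direct computation gives
\(c_j(G\sigma G^T)=c_j(\sigma)+a\).

Let \(\mathcal U\) be an open cover of \(\tau\), and let
\(\varphi:\N\times Q\to\tau\) be continuous. Let \(\delta(\sigma)\) be the
supremum of the radii at most one for which the ball about \(\sigma\) in
\(\tau\) lies in a member of \(\mathcal U\). Put
\(a(\sigma)=\delta(\sigma)/(8+8\|\sigma\|)\), and define
\(\varphi'(n,q)=S_{j_n,a(\sigma)}\sigma\) for \(\sigma=\varphi(n,q)\). Choose
\(j_n\ge n\) inductively so large that, for
\(\sigma\in\varphi(\{n\}\times Q)\),
\[
   \|S_{j_n,a(\sigma)}\sigma-\sigma\|\le4a(\sigma)\|\sigma\|,\qquad
   c_{j_n}(S_{j_n,a(\sigma)}\sigma)\ge a(\sigma)/2 .
\]
Require also that \(c_{j_n}<\frac12\min_{\varphi(\{n\}\times Q)}a\) on all the
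earlier images. Then \(\varphi'\) is \(\mathcal U\)-close to \(\varphi\), and
its images are pairwise disjoint.

Suppose that \(\varphi'(n_k,q_k)\to\sigma_\infty\) with \(n_k\to\infty\), and
put \(\sigma_k=\varphi(n_k,q_k)\). The second inequality gives
\(a(\sigma_k)\to0\). The first then shows that \(\sigma_k\) is bounded and
converges to \(\sigma_\infty\). This contradicts \(a(\sigma_\infty)>0\). So
\(\tau\) is homeomorphic to \(\ell^2\) by Theorem~\ref{thm:torunczyk}.

For small \(a>0\) and large \(L\), the map \(T_{L,a}\) moves a given compact
subset of \(\Str\) arbitrarily little. Its image misses \(\tau\) once
\(m_L(\tau)<a/\pi\). Hence \(\tau\) is a Z-set in \(E\). The closed subspace
\(\ker\mathcal A\) has infinite codimension, so it is a Z-set too. It has
infinite dimension, since it contains \(\bar\partial v\) for all
\(v\in C_c^\infty(\D)\). The theorems of Kadec and Anderson complete the
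proof.
\end{proof}

\section{The obstruction to uniform continuity}\label{sec:obstruction}

\begin{lemma}[Zigzag shears]\label{lem:zigzag}
Fix \(a>0\). For each \(L\ge2\), there is a bi-Lipschitz homeomorphism
\(\phi_L\) of \(\overline\D\), equal to the identity on \(\partial\D\) and off
\(R_L\), whose structure \(\sigma_L\) satisfies
\[
   K_{\sigma_L}\le C(1+aL),\qquad
   \|\sigma_L-T_{L,a}I\|\longrightarrow0\quad(L\to\infty).
\]
\end{lemma}

\begin{proof}
Put \(K=1+aL\) and \(b=\sqrt{K-1}\), and let \(0<\theta<1\). Take a piecewise
linear function \(e(x)\) on \([-L,1-L]\) that vanishes at the endpoints and
has \(e'=\pm b\) and \(|e|\le\theta/2\). On \(R_L\), set
\[
   \phi_L(x,y)=\bigl(x,\ y+e(x)\min\{1,\ y/\theta,\ (\pi-y)/\theta\}\bigr).
\]
The \(y\)-derivative of the second component lies in \([1/2,3/2]\), and its
\(x\)-derivative is at most \(b\) in modulus. So \(\phi_L\) is a bi-Lipschitz
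homeomorphism that fixes \(\partial R_L\), with distortion at most \(CK\).
Where \(\theta<y<\pi-\theta\), its structure is
\[
   \begin{pmatrix}1&\mp b\\ \mp b&K\end{pmatrix}.
\]
This differs from \(\diag(1/K,K)\) by at most \(2\sqrt K\). On the rest of
\(R_L\) the difference is at most \(CK\), and the area of that set tends to
zero with \(\theta\). For small \(\theta\) we therefore have
\(\|\sigma_L-T_{L,a}I\|\le3C_1\sqrt K/L\).
\end{proof}

\begin{theorem}\label{thm:no-smooth}
If \(U\subset E\) is open and nonempty and \(\chi\) is a topological
embedding of \(\Pi(U)\) in a metric space, then \(\chi\circ\Pi\) is not
uniformly continuous on \(U\).
\end{theorem}

\begin{proof}
Structures equal to \(I\) near \(z=1\) are dense in \(\Str\). Choose such a
\(\sigma\in U\), and choose \(a>0\) so that the ball of radius \(2C_1a\) about
\(\sigma\) lies in \(U\). For large integers \(L\), let \(\sigma'_L\) be the
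structure of \(w_\sigma\circ\phi_L\). It equals \(\sigma_L\) on \(R_L\) and
\(\sigma\) elsewhere, and \(\sigma'_L\sim\sigma\). By \eqref{eq:bump} and
Lemma~\ref{lem:zigzag}, both \(\sigma'_L\) and \(T_{L,a}\sigma\) lie in \(U\)
for large \(L\), and their distance tends to zero.

Uniform continuity of \(\chi\circ\Pi\) would give
\(\Pi T_{L,a}\sigma\to\Pi\sigma\) in \(\T\). By the last assertion of
Lemma~\ref{lem:modulus}, we would have \(m_L(\Pi T_{L,a}\sigma)\to0\). This
contradicts \eqref{eq:modulus}.
\end{proof}

A \(C^1\) map between Banach manifolds is locally Lipschitz in charts, so the
first part of Theorem~\ref{intro:sharp} follows. In the whole Orlicz space,
infinitely many of the zigzags can be used at once.

\begin{theorem}\label{thm:full}
The space \(\widehat\T\) is not first countable at \(\Pi(0)\). No section of
\(L^\Phi\to\widehat\T\) defined near \(\Pi(0)\) is continuous at \(\Pi(0)\).
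\end{theorem}

\begin{proof}
Fix a positive integer \(a\). The rectangles \(R_L\), \(L=2,3,\ldots\), are
disjoint and shrink to the point \(1\). Let \(\sigma^*\) equal \(\sigma_L\) on
each \(R_L\) and \(I\) elsewhere. Since \(K_{\sigma^*}\le C(1+aL)\) on \(R_L\)
and \(|R_L|\le Ce^{-2L}\), we have \(\sigma^*\in\widehat\Str\). The maps
\(\phi_L\) glue to a homeomorphism of \(\overline\D\) that is locally
bi-Lipschitz in \(\D\) and fixes \(\partial\D\). This homeomorphism is
\(w_{\sigma^*}\), so \(\sigma^*\) is trivial.

By Lemma~\ref{lem:zigzag}, \(T_{L,a}\sigma^*\to\sigma^*\) in norm. Hence the
classes \(\tau_{a,L}=\Pi T_{L,a}\sigma^*\) converge to \(\Pi(0)\) in
\(\widehat\T\) as \(L\to\infty\). On the other hand, \eqref{eq:modulus} shows
that every structure in \(\tau_{a,L}\) has norm at least \(ca\), with a
universal \(c>0\).

If a local section were continuous at \(\Pi(0)\), its value there would have
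norm at least \(ca\) for every \(a\). This is impossible.

If \(\Pi(0)\) had a countable neighborhood base, we could choose \(L(a)\) with
\(\tau_{a,L(a)}\to\Pi(0)\) as \(a\to\infty\). The classes \(\tau_{a,L(a)}\)
with \(ca>\|I\|\) are closed subsets of \(\widehat\Str\), and each ball meets
only finitely many of them. Their union is therefore closed and saturated,
and it does not contain \(I\). Its complement projects to a neighborhood of
\(\Pi(0)\) containing none of these classes, a contradiction.
\end{proof}

\end{document}
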